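\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\title{Monopole contributions to parabolic Vafa-Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fs}{\mathfrak{s}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\VW}{\mathrm{VW}}
\newcommand{\vir}{\mathrm{vir}}
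\newcommand{\vd}{\mathrm{vd}}
\newcommand{\lm}{\mathrm{lim}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{result}{Theorem}
\renewcommand*{\theresult}{\Alph{result}}
\numberwithin{equation}{section}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
We extend Laarakker's formula for the vertical monopole contribution to the refined $\mathrm{SU}(r)$ Vafa-Witten invariant to Higgs pairs with a parabolic structure along a smooth curve, in every rank and for every parabolic type. The curve contributes new universal series, and we determine all of them. They are explicit algebraic functions of theta series and of the series of the theory without parabolic structure. In rank $2$ this gives a closed formula in theta functions.
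\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Vafa-Witten invariants}
Let $S$ be a smooth projective complex surface with $H^1(\O_S)=0$ and $p_g(S)>0$. Fix a rank $r\geq2$ and put $s=r-1$. Tanaka and Thomas \cite{TT} count stable Higgs pairs $(E,\phi)$ on $S$, with fixed determinant and $\mathrm{tr}\,\phi=0$, by localization for the $\CC^*$-action that scales $\phi$. The $K$-theoretic refinement \cite{T} of this count lies in $\QQ(y^{1/2})$. The fixed pairs with $r$ weight spaces of rank one form the \emph{vertical} locus, and we write $\VW_{1^r}$ for its contribution. For prime $r$ this is the whole monopole contribution \cite{T}.

Laarakker \cite[Theorem A]{La} proved that there are universal series $A$, $B$, $C_{ij}$ such that, in the absence of strictly semistable pairs,
\begin{equation}\label{EqLa}
\sum_{c_2}\frac{(-1)^{\vd}\,\VW_{1^r,c_1,c_2}(y)}{\#H^2(S,\ZZ)[r]}\,q^{c_2-\frac{s}{2r}c_1^2}
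=A^{\chi(\O_S)}B^{K_S^2}\sum_\gamma\SW(\gamma)\prod_{i\leq j}C_{ij}^{\gamma^i\gamma^j}.
\end{equation}
Here $\gamma\in H^2(S,\ZZ)^s$ satisfies $c_1\equiv\sum i\gamma^i$ modulo $r$, and $\SW(\gamma)=\prod_i\SW(\gamma^i)$ is a product of Seiberg-Witten invariants. We have inserted the sign given by $\vd=\chi(\O_S)-\chi(E,E)$. Our $A$ and $C_{ii}$ are therefore those of \cite{La} times $(-1)^s$ and $(-1)^{si}$.

The formula was extended to irregular surfaces and semistable pairs in \cite{La2}. Conjectures for $B$ and $C_{ij}$ in low rank are collected in \cite{GKL}. Arbesfeld, Kool and Laarakker \cite{AKL} proved relations between these series, which determine them for $r=2$. In this paper we generalize \eqref{EqLa} by allowing ramification along a curve, that is, a surface operator in the sense of \cite{GW}.

\subsection{Parabolic Higgs pairs}
Let $D\subset S$ be a smooth connected curve of genus $g$. Let $p\colon\cS\to S$ be the $N$th root stack along $D$, so that $p^*D=N\cD$. A torsion free sheaf $E$ on $\cS$ amounts to a parabolic sheaf (cf.\ \cite{Bo})
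\[E_{(0)}\supset E_{(1)}\supset\dots\supset E_{(N)}=E_{(0)}(-D),\qquad E_{(j)}=p_*E(-j\cD).\]
Let $r_j$ and $d_j$ be the rank and degree of the sheaf $\gr_jE=E_{(j)}/E_{(j+1)}$ on $D$. We call $\br=(r_0,\dots,r_{N-1})$ the \emph{type} of $E$, and we call the type $(1,\dots,1)$ \emph{full}. Write $c_i=c_i(E_{(0)})$ and define the weight
\[w(E)=q^{c_2-\frac{s}{2r}c_1^2}\prod_{j=0}^{N-1}z_j^{-d_j},\qquad\text{where}\quad\prod_jz_j^{r_j}=1 .\]
To expand in $q$ we set $z_j=u_jq^{j/N}z_0$ with $u_0=1$, and take for $z_0$ any solution of the relation. All our series are Puiseux series in $q$ over $\CC(y^{1/2},u_j^{1/r})$. Those that do not involve the $u_j$ form a field $\Bbbk$.

Jiang and Kundu \cite{JK} construct the moduli space of stable Higgs pairs $\phi\colon E\to E\otimes K_\cS$ and its symmetric obstruction theory. Stability refers to a polarization of $S$ and a generating sheaf $\bigoplus_{j=0}^{N-1}\O(j\cD)^{\oplus m_j}$ with $m_j>0$. The $m_j$ encode the parabolic weights. We define refined invariants by the localization formula of \cite{T}, and put
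\[\Z_{S,D,\br,c_1}=\frac{1}{\#H^2(S,\ZZ)[r]}\sum_{[E]}(-1)^{\vd}\,\VW_{1^r,[E]}(y)\,w(E).\]
The sum runs over the numerical classes of type $\br$ with a given algebraic class $c_1$.

\subsection{Results}
A \emph{word} is a tuple $\kappa=(\kappa_0,\dots,\kappa_s)\in\{0,\dots,N-1\}^r$. It has type $\br$ if each letter $j$ occurs $r_j$ times. With $\one$ denoting an indicator, put
\[\alpha_i=\one_{\kappa_{i-1}<\kappa_i},\qquad m(\kappa)=\sum_{i=1}^si\alpha_i .\]

\begin{result}\label{ThmA}
For each word $\kappa$ there are universal series $U_\kappa$, $H_\kappa$ and $X_\kappa=(X_{\kappa,1},\dots,X_{\kappa,s})$ with the following property. Let $S$ and $D$ be as above, and assume that all semistable Higgs pairs of type $\br$ with class $c_1$ are stable. Then
\[\Z_{S,D,\br,c_1}=A^{\chi(\O_S)}B^{K_S^2}\sum_{\gamma,\kappa}\SW(\gamma)\prod_{i\leq j}C_{ij}^{\gamma^i\gamma^j}\cdot U_\kappa^{D^2}H_\kappa^{g-1}\prod_iX_{\kappa,i}^{\gamma^iD}.\]
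The sum is over $\gamma\in H^2(S,\ZZ)^s$ and words $\kappa$ of type $\br$ with
\[c_1\equiv\sum_ii\gamma^i+m(\kappa)D\mod rH^2(S,\ZZ).\]
\end{result}

For $N=1$ and $z_0=1$ the new series equal $1$, and we recover \eqref{EqLa}. The next two theorems determine them in general.

\begin{notation}
We write $[n]=(y^{n/2}-y^{-n/2})/(y^{1/2}-y^{-1/2})$ and
\[(u)_\infty=\prod_{k\geq0}(1-uq^k),\qquad\theta(u)=(u^{1/2}-u^{-1/2})(qu)_\infty(q/u)_\infty .\]
For $\ell\in\ZZ/r$, $\xi=(\xi_1,\dots,\xi_s)$, and $x=(x_0,\dots,x_s)$ with $\prod x_i=1$, put
\begin{align*}
\Theta_\ell(\xi)&=B^{-1}\sum_{\epsilon\in\{0,1\}^s,\ \sum i\epsilon_i\equiv\ell}\xi^\epsilon\prod_{i\leq j}C_{ij}^{-\epsilon_i\epsilon_j},\\
J(\xi)&=\det\big(\Theta_\ell,\ \partial\Theta_\ell/\partial\xi_1,\ \dots,\ \partial\Theta_\ell/\partial\xi_s\big)_{\ell=0,\dots,s},\\
\vartheta_\ell(x)&=(q)_\infty^{-r}\sum_{k\in\ZZ^r,\ \sum k_i=\ell}q^{\frac12\sum k_i^2-\frac{\ell^2}{2r}}\,x^{-k}.
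\end{align*}
The $\vartheta_\ell$ are symmetric in $x$. Given a type $\br$, let $x_\br$ be the list of the $r$ monomials
\[x_{j,l}=z_j\,y^{\,l-(r_j+1)/2},\qquad0\leq j<N,\quad1\leq l\leq r_j .\]
\end{notation}

\begin{result}\label{ThmB}
For every word $\kappa$ of type $\br$ we have $J(X_\kappa)\neq0$ and
\[\Theta_{\ell+m(\kappa)}(X_\kappa)=U_\kappa\,\vartheta_\ell(x_\br)\qquad\text{for all }\ell\in\ZZ/r .\]
These $r$ equations and the leading terms \eqref{EqLead} determine $X_\kappa$ and $U_\kappa$.
\end{result}

The formula for $H_\kappa$ needs three more definitions. Let $R$ be the form of degree $2r$ over $\Bbbk$ with
\[R(\vartheta_0(x),\dots,\vartheta_s(x))=\prod_{i\neq j}\theta(yx_i/x_j)\]
(see Appendix~\ref{App}). Next take the type $(r-1,1)$, with its own variables $z'_0,z'_1$. Let $Y_p$ be the tuple $X_\kappa$ of the word whose only letter $1$ is in position $p$, and put
\[\Omega(\xi)=B^r\det\big(\Theta_{p-\ell}(\xi_1Y_{p,1},\dots,\xi_sY_{p,s})\big)_{\ell,p=0,\dots,s}.\]
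Finally, let
\[\Gamma_\br=\prod_j\prod_{l=1}^{r_j}\bigg(\frac{\theta(y^l)}{\theta(y)}\prod_{k\neq j}\prod_\pm\Big(q^{\one_{k>j}}\,y^{\pm(r_k+1)/2}\,\frac{x_{j,l}}{z_k}\Big)_\infty\bigg).\]

\begin{result}\label{ThmC}
The polynomial $\Omega$ does not depend on $z'$, and it divides the polynomial $R(\Theta_0,\dots,\Theta_s)$. Let $\Delta$ be the quotient. For every word $\kappa$ of type $\br$ we have $\Delta(X_\kappa)\neq0$ and
\[H_\kappa=\frac{\Gamma_\br}{\Gamma_{(r)}}\cdot\frac{J(X_\kappa)}{\Delta(X_\kappa)}\cdot\frac{\Delta(1,\dots,1)}{J(1,\dots,1)} .\]
\end{result}

So the parabolic theory, of any type, contains no unknown series beyond those of \eqref{EqLa}. We also obtain an affine Weyl group symmetry, of the kind found by Kapranov \cite{Ka} for motivic counts of parabolic bundles.

\begin{corollary}\label{CorWeyl}
Under the hypotheses of Theorem~\ref{ThmA}, $\Z_{S,D,\br,c_1}$ is independent of the polarization and of the parabolic weights. For the full type, $\Gamma_\br^{1-g}\,\Z_{S,D,\br,c_1}$ is a homogeneous rational function of degree $-D^2$ in $\vartheta_0(z),\dots,\vartheta_s(z)$, with coefficients in $\Bbbk$. In particular it is a symmetric meromorphic theta function of $z_0,\dots,z_s$.
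\end{corollary}

\subsection{Rank 2}
Let $r=2$ and $v=z_1/z_0$, and write
\[\theta_2(v)=\sum_{n\in\ZZ+\frac12}q^{n^2}v^n,\qquad\theta_3(v)=\sum_{n\in\ZZ}q^{n^2}v^n .\]
For $N=1$, Theorem~\ref{ThmB} gives $B=(q)_\infty^2/\theta_3(y)$ and $C\coloneqq C_{11}=\theta_3(y)/\theta_2(y)$, as in \cite{AKL}. For the full type it gives
\begin{align*}
U_{(1,0)}&=\frac{\theta_3(y)}{\theta_3(v)},&X_{(1,0)}&=C\,\frac{\theta_2(v)}{\theta_3(v)},&
U_{(0,1)}&=\frac{\theta_3(y)}{\theta_2(v)},&X_{(0,1)}&=C\,\frac{\theta_3(v)}{\theta_2(v)} .
\end{align*}
Hence $\Omega=1-\xi^2$. The quartic $R$ vanishes where $\vartheta_1/\vartheta_0=\pm C^{\pm1}$, so $\Delta$ is a multiple of $C^4-\xi^2$. Theorem~\ref{ThmC} becomes
\[H_\kappa=\frac{v\,\theta(yv)\,\theta(v/y)\,\theta(y)}{\theta(y^2)}\cdot\frac{C^4-1}{C^4-X_\kappa^2} .\]

\subsection{Earlier work}
The closest computation that we know of is in \cite{JK}, where some rank $2$ monopole components on root stacks of quintic surfaces are evaluated. Our proof of Theorem~\ref{ThmA} follows the plan of \cite{La}, and adapts the construction of Gholampour and Thomas \cite{GT} to root stacks.

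From \cite{AKL} we take the idea of obtaining relations by specializing equivariant $\chi_y$-genera of spaces of framed sheaves. The case $N=1$ of Theorem~\ref{ThmB} is their blow-up relation, which rests on the formula of Kuhn, Leigh and Tanaka \cite{KLT}. As in \cite{KLT}, we evaluate in a limit of the framing parameters. We justify this not by wall-crossing, but by an equivariant form of Yoshioka's comparison of a surface with its blow-up \cite{Yo}. This also applies over quotient singularities, which is what Theorem~\ref{ThmC} requires. Blow-ups in the presence of a surface operator were studied in physics in \cite{JN}. The symmetrized theta functions of Lemma~\ref{LemTrace} are shuffle products in the sense of \cite{FO}.

\begin{remark}
The series $B$ and $C_{ij}$ are the input of Theorems \ref{ThmB} and \ref{ThmC}, and we do not evaluate them for $r\geq3$. We do not treat singular curves $D$, strictly semistable pairs, or fixed loci other than the vertical one.
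\end{remark}

\section{The moduli space}\label{SecMod}
Every line bundle on $\cS$ is uniquely of the form $L=M(j\cD)$, with $M=L_{(0)}$ a line bundle on $S$ and $0\leq j<N$. Its only non-zero graded piece is $\gr_jL=M|_D$, and $R\Gamma(L)=R\Gamma(M)$. We have $K_\cS=K_S((N-1)\cD)$.

We write $R\Hom$ also for its version relative to a parameter space. In $K$-theory,
\begin{equation}\label{EqEuler}
R\Hom_\cS(E,F)=R\Hom_S(E_{(0)},F_{(0)})-\sum_{0\leq k<j<N}R\Hom_D(\gr_jE,\gr_kF).
\end{equation}
For vector bundles this expresses that a map on $\cS$ is a map on $S$ preserving the flags along $D$. The general case follows by additivity.

The ideal $I$ of a $0$-dimensional substack of $\cS$ amounts to a chain of ideals
\[I_{(0)}\subset I_{(-1)}\subset\dots\subset I_{(1-N)}\subset\O_S\qquad\text{with}\quad I_{(1-N)}(-D)\subset I_{(0)},\]
of finite colengths $n_0\geq\dots\geq n_{N-1}$. For fixed colengths these chains form a projective scheme. It is smooth, being \'etale locally a $\mu_N$-fixed locus in a Hilbert scheme of points on a smooth surface. Its tangent bundle has class $\chi(\O_S)-R\Hom(I,I)$, which has rank $n_0+n_{N-1}$ by \eqref{EqEuler}.

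Put $z_{j+N}=qz_j$ and $q_j=z_j/z_{j-1}$. Each $q_j$ has order $1/N$ in $q$. Replacing a summand $L=M(k\cD)$ of a sheaf by $I\otimes L$ multiplies its weight by $\prod_jq_{k-j}^{n_j}$.

\begin{notation}
Let $L=(L_0,\dots,L_s)$ with $L_i=M_i(\kappa_i\cD)$, and write $w(L)=w(\bigoplus L_i)$. For $1\leq i\leq s$ put
\[\gamma^i=M_{i-1}-M_i-\alpha_iD,\qquad\beta_i=L_i\otimes L_{i-1}^{-1}\otimes K_\cS .\]
Then $(L_{i-1}\otimes L_i^{-1})_{(0)}=\gamma^i$ and $(\beta_i)_{(0)}=K_S-\gamma^i$. We write $\Hilb^n$ for a product of $r$ Hilbert schemes as above, with universal ideals $I_0,\dots,I_s$. We set $q^n=w(\bigoplus I_i\otimes L_i)/w(L)$ and
\[\E_{ij}=\chi(L_i,L_j)-R\Hom(I_i\otimes L_i,I_j\otimes L_j)\in K(\Hilb^n).\]
\end{notation}

As on a surface \cite{TT,JK}, a vertical pair is a sum $E=\bigoplus I_i\otimes L_i\otimes\t^{-i}$ together with non-zero maps $I_{i-1}\to I_i\otimes\beta_i$, taken up to scale. Here $\t$ is the standard character of $\CC^*$. These data form a nested Hilbert scheme
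\[\iota\colon\cS^{[n]}_L\hookrightarrow\Hilb^n\times|\beta_1|\times\dots\times|\beta_s| .\]
The virtual tangent bundle of the space of Higgs pairs has class $T-\t\,T^\vee$, where $T=\chi(\O_S)-R\Hom(E,E)$. Its fixed part is
\begin{equation}\label{EqTvir}
T_{\Hilb^n}+\sum_{i=1}^s\Big(R\Hom(I_{i-1},I_i\otimes\beta_i)\otimes\O_{|\beta_i|}(1)-\chi(\O_S)\Big).
\end{equation}

We use two standard facts \cite[Section 6.3]{Mo}. The virtual class of a linear system $|\gamma|$ on $S$ is $\SW(\gamma)$ times a point, and it vanishes unless $\chi(\gamma)=\chi(\O_S)$. Moreover $\SW(K_S-\gamma)=(-1)^{\chi(\O_S)}\SW(\gamma)$.

\begin{proposition}\label{PropVir}
Modulo the ideal generated by the classes $c_k(\E_{i,i-1})$ with $k>\rk\E_{i,i-1}$, we have
\[\iota_*[\cS_L^{[n]}]^\vir=\prod_{i=1}^s\SW(K_S-\gamma^i)\,c_{\rk}(\E_{i,i-1}^\vee)\cap[\Hilb^n\times\mathrm{pt}].\]
\end{proposition}
\begin{proof}
As in \cite{GT}, we pull back to an affine bundle over $\Hilb^n$ with affine total space. This does not change Chow groups. Fix $i$, and write $I=I_{i-1}$, $I'=I_i$, $\beta=\beta_i$. Represent $F=R\Hom(I,I'\otimes\beta)$ by vector bundles $F^0\to F^1\to F^2$.

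The natural map $H^2(\beta)\otimes\O=\Ext^2(\O,I'\otimes\beta)\to\Ext^2(I,I'\otimes\beta)$ is onto. Lift it to $F^2$, and let $F'$ be the kernel of the resulting surjection $F^1\oplus H^2(\beta)\to F^2$.

The cone of $H^0(\beta)\otimes\O\to R\Hom(I,\beta)$ has amplitude $[1,2]$, so this map splits over our affine base. We obtain a map $F^0\to H^0(\beta)\otimes\O$ that induces the inclusion $\Hom(I,I'\otimes\beta)\subset H^0(\beta)$ after any base change. Hence $F^0\to F'\oplus H^0(\beta)$ is a subbundle. By Serre duality its quotient $\mathcal G$ has class
\[h^0(\beta)+h^2(\beta)-F=\E_{i,i-1}^\vee+h^1(\beta).\]
A section of $\beta$ maps $I$ into $I'\otimes\beta$ precisely when its image in $\mathcal G$ is zero. So $\cS_L^{[n]}$ is the zero scheme of a section of $\bigoplus_i\mathcal G_i(1)$.

On $|\beta|$, let $\mathrm{Ob}$ be the kernel of the surjection $H^2(\O_S)\otimes\O\to H^2(\beta)\otimes\O(1)$. Then \eqref{EqTvir} is the class of the ambient tangent bundle minus $\bigoplus_i(\mathcal G_i(1)\oplus\mathrm{Ob}_i)$. By Siebert's formula \cite{Si}, a virtual class depends only on the scheme and on the $K$-theory class of its virtual tangent bundle. Therefore
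\[\iota_*[\cS_L^{[n]}]^\vir=\prod_ie(\mathcal G_i(1))\,e(\mathrm{Ob}_i).\]
Let $h$ be the hyperplane class on $|\beta|$. Modulo the stated ideal, $e(\mathcal G(1))$ equals $h^{h^1(\beta)}c_{\rk}(\E^\vee_{i,i-1}(1))$. Finally, $h^{h^1(\beta)}e(\mathrm{Ob})$ is the virtual class of $|K_S-\gamma^i|$.
\end{proof}

\section{Stability}
The Higgs field of a pair in $\cS_L^{[n]}$ is generically a single Jordan block. So its only saturated invariant subsheaves are the sums $\bigoplus_{i\geq j}I_i\otimes L_i$, and stability depends only on $L$ and $n$.

\begin{lemma}\label{LemStab}
Assume the hypotheses of Theorem~\ref{ThmA}, and let $L$ have type $\br$ and class $c_1$. If $\SW(\gamma)\neq0$, then all pairs in $\cS^{[n]}_L$ are stable.
\end{lemma}
\begin{proof}
Each $\gamma^i$ is effective, so $L_i$ embeds in $L_{i-1}$. Up to normalization, the slope of $I\otimes L$ is $\sum_jm_j\deg L_{(j)}$. The slopes of the summands therefore do not increase with $i$, and they drop whenever $L_i\not\cong L_{i-1}$. So the pair is slope stable unless all $L_i$ are isomorphic. In that case $(L_0^{\oplus r},0)$ would be strictly semistable, contrary to the hypothesis.
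\end{proof}

\section{Tautological integrals}
We first let $S$ be any smooth projective surface and $D$ any smooth divisor. Neither needs to be connected, and $D$ may be empty. The \emph{Chern numbers} of $(S,D,L)$ are $\chi(\O_S)$ and the intersection numbers of $K_S$, $D$ and the $M_i$.

We call $(S,D,L)$ toric if $S$ is a disjoint union of toric surfaces and $D$ is invariant. The Chern numbers of toric triples form a Zariski dense additive monoid. To see this, use $\PP^2$ and $\PP^1\times\PP^1$, with $D$ empty, a line, or a fibre.

\begin{lemma}\label{LemPoly}
Fix $N$, $\kappa$, $n$ and a polynomial $P$ in the Chern classes of the $\E_{ij}$, where $0\leq i,j\leq s$. Then $\int_{\Hilb^n}P$ is a universal polynomial in the Chern numbers. It is zero if $P$ is divisible by some $c_k(\E_{ij})$ with $k>\rk\E_{ij}$.
\end{lemma}
\begin{proof}
Consider one factor of $\Hilb^n$, and put $\mathcal J=I_{(1-N)}$ and $k=n_0-n_{N-1}$. The factor is the scheme of chains of $0$-dimensional quotients of $\mathcal J|_D$, relative to $S^{[n_{N-1}]}$. Choose a locally free resolution $0\to V'\to V\to\mathcal J\to0$. The corresponding scheme $\mathcal Q$ of quotients of $V|_D$ is smooth, of relative dimension $k\rk V$. Our factor is the zero locus of the map from $V'$ to the largest quotient. This is a section of a bundle of rank $k\rk V'$, and it is regular because the factor has dimension $2n_{N-1}+k$.

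Refine the chains to chains with steps of length one. The resulting scheme maps to $\mathcal Q$ with degree $\prod_j(n_{j-1}-n_j)!$. It is a tower of projective bundles over $S^{[n_{N-1}]}\times D^k$. The $l$th step parametrizes the quotient lines of the fibre $V_{l-1}|_{p_l}$, where $V_0=V|_D$ and $V_l$ is the kernel of $V_{l-1}\to\O_{p_l}(1)$. The Euler class of our section pulls back to $\prod_le(V'^\vee|_{p_l}(1))$. Pushing down the $l$th step thus produces Segre classes of
\[(V_{l-1}-V')|_{p_l}=\Big(\mathcal J|_D-\sum_{l'<l}\O_{p_{l'}}(1)\Big)\Big|_{p_l},\]
and these do not depend on the resolution.

Do this for all factors, and expand the $\E_{ij}$ by \eqref{EqEuler}. Diagonals in powers of $D$ are removed by restriction, using $K_D=(K_S+D)|_D$. The remaining copies of $D$ are pushed into $S$. We arrive at a universal combination of integrals over products of Hilbert schemes of points on $S$ and copies of $S$. Their integrands involve only $K_S$, $D$, the $M_i$, the universal ideals, and $R\Hom$'s between twists of these ideals. The recursion of \cite{EGL}, in its version for products \cite{GNY}, gives the first claim.

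For a toric triple, the fibre of $\E_{ij}$ at a torus fixed point is a sum over the toric charts. Each term is the part of the corresponding character on $\CC^2$ that is invariant under the stabilizer of the chart. That character is a true representation \cite[Lemma 6]{CO}. So the second claim holds for toric triples by localization, and in general by density.
\end{proof}

In these integrals we may therefore treat $\E_{ij}$ as if it had $\rk\E_{ij}$ Chern roots. Put
\[\psi(u)=\frac{u-y}{y^{1/2}(u-1)},\qquad\text{so that}\quad\psi(y^n)=\frac{[n-1]}{[n]}.\]
For a class $V$ with Chern roots $\zeta$, write $\psi(Va)=\prod\psi(ae^\zeta)$ and $\hat\psi(V)=\prod\zeta\,\psi(e^\zeta)$. The integral of $\hat\psi$ of the tangent bundle is the genus $\hat\chi=y^{-\dim/2}\chi_{-y}$. With parameters $a_0,\dots,a_s$, define
\begin{align*}
Q(\cS,L)&=\sum_nq^n\int_{\Hilb^n}\hat\psi(T_{\Hilb^n})\prod_{i\neq j}\psi(\E_{ij}\,a_j/a_i),\\
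\cZ(\cS,L)&=w(L)\prod_{i\neq j}\psi(a_j/a_i)^{-\chi(L_i,L_j)}\cdot Q(\cS,L).
\end{align*}
We call $a_i=y^{-i}$ the \emph{vertical point}. The coefficients of $Q$ are regular there. So are the $\psi(a_j/a_i)$, and among these exactly the functions $\psi_i\coloneqq\psi(a_{i-1}/a_i)$ vanish. As $\chi(L_i,L_{i-1})=\chi(\gamma^i)$, the series
\[\cZ^\circ=\cZ\cdot\prod_{i=1}^s\psi_i^{\chi(\gamma^i)}\]
is regular and invertible at the vertical point.

\begin{proposition}\label{PropContr}
Under the hypotheses of Theorem~\ref{ThmA}, the pairs with given $L$ contribute $(-1)^{s\chi(\O_S)}\SW(\gamma)\,\cZ^\circ(\cS,L)$, taken at the vertical point, to the sum $\sum(-1)^\vd\VW_{1^r,[E]}\,w(E)$.
\end{proposition}
\begin{proof}
By virtual Riemann-Roch, a component contributes an integral over its virtual class. The integrand is the $\hat A$-class of \eqref{EqTvir}, times a factor $(u^{1/2}-u^{-1/2})^{-1}$ for each moving weight $u$ of $T-\t\,T^\vee$, with $\t=y$ (cf.\ \cite[Section 4]{La}). By Proposition~\ref{PropVir} and Lemma~\ref{LemPoly} this becomes an integral over $\Hilb^n$, and it vanishes if $\SW(\gamma)=0$.

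Assume $\SW(\gamma)\neq0$. Then all $n$ occur, by Lemma~\ref{LemStab}. On $\Hilb^n$ we have
\[T=\chi(\O_S)+\sum_{i,j}\big(\E_{ij}-\chi(L_i,L_j)\big)\t^{i-j}.\]
The constant terms of weights $1$ and $\t$ add up to $-s\chi(\O_S)(1+\t)$. They have even rank, and they cancel in $T-\t\,T^\vee$. Any other weight $u$ of $T$ pairs with $-\t u^{-1}$ and gives $-\psi(u)$. A root $\zeta$ of $T_{\Hilb^n}$ gives $-\zeta\psi(e^\zeta)$ instead. For the roots of $\E_{i,i-1}$, the $\hat A$-class and the class $c_{\rk}(\E_{i,i-1}^\vee)$ together supply the numerator of $-\psi(u)$. The signs multiply to $(-1)^\vd$.
\end{proof}

\section{Universality and the proof of Theorem A}

\begin{proposition}\label{PropUniv}
There are universal series in $q$, depending on $a$ and regular and invertible at the vertical point, such that for every $(S,D,L)$ with $D$ connected,
\begin{equation}\label{EqUniv}
\cZ^\circ=\tilde A^{\chi(\O_S)}B^{K_S^2}\prod_{i\leq j}C_{ij}^{\gamma^i\gamma^j}\prod_iP_i^{\chi(\gamma^i)-\chi(\O_S)}\cdot U_\kappa^{D^2}H_\kappa^{g-1}\prod_iX_{\kappa,i}^{\gamma^iD}.
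\end{equation}
The series $\tilde A$, $B$, $C_{ij}$ and $P_i$ do not depend on $N$, $\kappa$ or $z$.
\end{proposition}
\begin{proof}
We argue as in \cite{Go}. The series $Q$ starts with $1$ and is multiplicative under disjoint union. By Lemma~\ref{LemPoly}, the coefficients of $\log Q$ are additive polynomials in the Chern numbers, so they are linear. Only differences of the $M_i$ occur. With $2g-2=D^2+K_SD$, the exponents in \eqref{EqUniv} form a basis for these numbers.

By Riemann-Roch, each $\chi(L_i,L_j)$ is an integral linear combination of the same exponents. With $\mu^i=\gamma^i+\alpha_iD$, we have
\begin{equation}\label{EqWeight}
w(L)=q^{-\frac12\sum_{i,j}(\min(i,j)-ij/r)\mu^i\mu^j}\prod_{i=1}^s(z_{\kappa_0}\cdots z_{\kappa_{i-1}})^{-\mu^iD}.
\end{equation}
This proves \eqref{EqUniv}. The last claim follows by taking $D$ empty.
\end{proof}

From now on these symbols denote the values at the vertical point, unless $a$ is said to be general. For empty $D$ the construction is that of \cite{La}. So $A=(-1)^s\tilde A$, $B$ and $C_{ij}$ are the series in \eqref{EqLa}.

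\begin{proof}[Proof of Theorem~\ref{ThmA}]
We have $\sum_iM_i=rM_s+\sum_ii\gamma^i+m(\kappa)D$. Fix $\gamma$ with $\SW(\gamma)\neq0$, and fix $\kappa$. The number of $L$ with $\sum M_i=c_1$ is then $\#H^2(S,\ZZ)[r]$ if the congruence in the theorem holds, and zero otherwise. Now combine Propositions \ref{PropContr} and \ref{PropUniv}. The $P_i$ drop out, since $\chi(\gamma^i)=\chi(\O_S)$.
\end{proof}

We record the leading term of $X_\kappa$. For $j<l$ put
\[n_{jl}=\alpha_{j+1}+\dots+\alpha_l-\one_{\kappa_j<\kappa_l},\qquad n'_{jl}=\alpha_{j+1}+\dots+\alpha_l+\one_{\kappa_l<\kappa_j},\]
and $\gamma'=\gamma^{j+1}+\dots+\gamma^l$. Note that $n_{j,j+1}=0$. We have $\chi(L_l,L_j)=\chi(\gamma'+n_{jl}D)$ and $\chi(L_j,L_l)=\chi(-\gamma'-n'_{jl}D)$. Collecting the factors with exponent $\gamma^iD$ gives
\begin{equation}\label{EqLead}
X_{\kappa,i}=\frac{q^{-\sum_j\alpha_j(\min(i,j)-ij/r)}}{z_{\kappa_0}\cdots z_{\kappa_{i-1}}}\prod_{j<i\leq l}\frac{[l-j]^{n_{jl}+n'_{jl}}}{[l-j-1]^{n_{jl}}[l-j+1]^{n'_{jl}}}\cdot(1+\dots),
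\end{equation}
where the dots are terms of positive degree in the $q_j$. The powers of the $u_j$ in \eqref{EqLead} show that \emph{distinct words of the same type have distinct $X_\kappa$}.

\begin{remark}\label{RemTwo}
We will once take roots along two disjoint invariant curves $D$, $D'$ in a toric surface, with words $\kappa$, $\kappa'$ and variables $z$, $z'$. By localization, $Q$ is a product over the toric charts. For fixed $M_i$, the two roots therefore change $\cZ$ by independent factors. Since $DD'=0$, equation \eqref{EqUniv} holds with $\gamma^i=M_{i-1}-M_i-\alpha_iD-\alpha'_iD'$ and one factor of the form $U^{D^2}H^{g-1}\prod_i X_i^{\gamma^i D}$ for each curve.
\end{remark}

\section{Framed sheaves}
Let $\cZ^\lm$ be the limit of $\cZ$ in which first $a_s\to0$, then $a_{s-1}\to0$, and so on. It is easy to compute. In this section we show that certain linear relations pass from this limit to the vertical point.

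We use three \emph{families} of toric root stacks. Let $\hat S$ be the blow-up of $\PP^1\times\PP^1$ at a fixed point, with exceptional curve $\ee$. Let $D$, $D'$ be the two rulings through that point, with strict transforms $\hat D$, $\hat D'$.
\begin{enumerate}
\item[(a)] The $N$th root stacks of $(\PP^1\times\PP^1,D)$ and of $(\hat S,\hat D)$, with a fixed type. Here $G=1\times\mu_N$.
\item[(b)] The stack obtained from $\hat S$ by taking an $N$th root of $\hat D$ and a square root of $\hat D'$, with fixed types $\br$ and $(r-1,1)$. Here $G=\mu_2\times\mu_N$.
\item[(c)] All root stacks of the Hirzebruch surface $\mathbb F_n$ along the section $D$ with $D^2=-n$, with all types. Here $G=\mu_n$ acts by scalars.
\end{enumerate}
The \emph{core} of a member is the blown-up point or the curve $\ee$ in (a) and (b), and the rooted curve in (c). The members of a family agree away from their cores. Each core has a toric neighbourhood, proper over $\CC^2/G$, in which its complement is $[(\CC^2\setminus0)/G]$.

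A \emph{sector} $\fs$ consists of a member, a type, and, if the core is a curve, the degree of $c_1$ on it. Let $\sigma$ be an $r$-tuple of characters of $G$, compatible with the fixed types. In (a) this is a word, in (b) a pair of words, and in (c) a tuple of residues modulo $n$, which we lift to integers $\sigma_i$. It defines a tuple of line bundles away from the core. We take $M_i=0$ in (a) and (b), and $M_i=\sigma_if$ in (c), where $f$ is the fibre class. Put
\[\Z_{\fs,\sigma}=\sum_L\cZ(\cS,L),\]
summed over the extensions $L$ of this tuple that lie in the sector $\fs$. As a core curve has negative square, only finitely many terms contribute below any given order in $q$.

\begin{proposition}\label{PropRigid}
Fix a family and a tuple $\sigma$. Let $\Lambda$ be a series, independent of the sector, such that all $\Z_{\fs,\sigma}/\Lambda$ are regular at the vertical point. Then there are series $V_\rho$, independent of the sector, such that
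\[(\Z_{\fs,\sigma}/\Lambda)\big|_{a_i=y^{-i}}=\sum_\rho V_\rho\,\Z^\lm_{\fs,\rho}\qquad\text{for all }\fs .\]
Here $\rho$ runs over representatives of the compatible tuples up to order. In family \textup{(c)} we have $V_\rho\in\Bbbk$.
\end{proposition}

The proof uses the equivariant Hirzebruch class \cite{BSY,We}. Let $\TT=(\CC^*)^2\times(\CC^*)^r$, with parameters $t$ and $a$. Let $\M$ be a smooth quasi-projective $\TT$-variety with finitely many fixed points. The localized integral of the Hirzebruch class is an invariant $\chi(W\to\M)$ of $\TT$-varieties over $\M$, additive under invariant stratifications of $W$. If $W$ is smooth and proper over $\M$, it is the equivariant genus $\chi_{-y}(W)$, defined by localization. By equivariant resolution, it is in general an alternating sum of such genera. In particular it is rational in $(t,a)$, and it has a limit in the above sense.

\begin{lemma}\label{LemMot}
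The invariant $\chi(W\to\M)$ depends only on the class of $W$ in the non-equivariant Grothendieck group of varieties over $\M$.
\end{lemma}
\begin{proof}
The equivariant class is defined through the ordinary Hirzebruch classes of the maps $W\times_\TT E_k\to\M\times_\TT E_k$, where $E_k=(\CC^k\setminus0)^{r+2}$. Stratify $E_k/\TT$ so that the torsor $E_k$ is trivial on each stratum. Over a stratum, the map is the product of $W\to\M$ with that stratum.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropRigid}]
\emph{Step 1: moduli spaces.} Let $\cP=[\PP^2/G]$, with origin $o$ and line at infinity $\ell_\infty$, and let $\cU=\cP\setminus o$. Glue $\cU$ to the neighbourhood of the core. This gives a projective toric orbifold $\cY$. Let $\M(\cY,\sigma)$ be the moduli space of torsion free sheaves $E$ on $\cY$, locally free near $\ell_\infty$, with an isomorphism $E|_{\ell_\infty}\cong\O\otimes\sigma$.

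The coarse curve of $\ell_\infty$ is big and nef, and it contains the singular points of the coarse surface. The framing bundle is a sum of line bundles of degree zero. By \cite[Theorem 1.3]{BS} there is thus a fine quasi-projective moduli scheme for each numerical class, with tangent space $\Ext^1(E,E(-\ell_\infty))$ and obstruction space $\Ext^2(E,E(-\ell_\infty))$. Similarly we have $\M(\cP,\sigma)$, which is a $G$-fixed locus in the space of framed sheaves on $\PP^2$.

A vector bundle $F$ on $\PP^2$ that is trivial on a line has no non-zero maps to $F(-1)$ or $F(-2)$. By restriction to $\cU$ and Serre duality, both $\Hom(E,E(-\ell_\infty))$ and the obstruction space vanish. So the moduli spaces are smooth.

The torus $\TT$ acts on them, after a finite cover if necessary. The fixed points are the sums $\bigoplus I_i\otimes L_i$, where the $I_i$ are monomial ideals cosupported in the core. Give $E$ the weight $q^{-\int\ch_2(E)}\prod_ju_j^{-d_j}$. Here there is one set of variables $u_j$ for each rooted curve, and the $d_j$ are the degrees of the eigensheaves of $E$ on that curve. Let $\Z^{\mathrm{fr}}_{\fs,\sigma}$ be the weighted sum of the equivariant genera $\hat\chi$ of the components of $\M(\cY,\sigma)$ in the sector $\fs$.

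Compare the localization formulas on $\cY$ and on $\cS$. The charts of $\cS$ away from the core contribute a factor that depends only on $\sigma$. So does the difference $\chi(\cS,L_j\otimes L_i^{-1})-\chi(\cY,L_j\otimes L_i^{-1}(-\ell_\infty))$. For $L=M(j\cD)$ we have
\[q^{-M^2/2}z_j^{-MD}=q^{-\int\ch_2(L)}u_j^{-MD}\cdot q^{j^2D^2/2N^2}z_0^{-MD},\]
so the two weights differ by a monomial depending on $\fs$ and one depending on $\sigma$. Hence the $\TT$-equivariant version of $\Z_{\fs,\sigma}$ is
\begin{equation}\label{EqFr}
\Z^\TT_{\fs,\sigma}=g_\sigma(t,a)\,h_\fs\,\Z^{\mathrm{fr}}_{\fs,\sigma},
\end{equation}
where $h_\fs$ is a monomial and $g_\sigma$ has a non-zero limit.

\emph{Step 2: the hull.} For $E\in\M(\cY,\sigma)$, let $h(E)\in\M(\cP,\sigma)$ be the direct image of $E|_\cU$ in $\cP$. It is locally free at $o$. By generic flatness, each component of $\M(\cY,\sigma)$ has a finite stratification by smooth invariant subvarieties $W$ on which $h$ is a morphism and the two families agree over $\cU\times W$. We claim that
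\begin{equation}\label{EqHull}
\chi\big(W\to\M(\cY,\sigma)\big)=\chi\big(W\xrightarrow{h}\M(\cP,\sigma)\big).
\end{equation}
It suffices to show that the closure of the graph of $h|_W$ is proper over both factors. Indeed, an equivariant resolution of this closure, with normal crossing boundary, then computes both sides.

Take a point of $W$ over the fraction field of a discrete valuation ring $\mathfrak o$, and suppose that its hull extends over $\mathfrak o$. Glue this extension, restricted to $\cU_{\mathfrak o}$, to the given sheaf on the generic fibre of $\cY_{\mathfrak o}$. We get a torsion free sheaf on the complement of the core of the special fibre, a locus of codimension at least two. Its direct image in $\cY_{\mathfrak o}$ is coherent and $\mathfrak o$-flat. Its special fibre embeds in the direct image of a torsion free sheaf on $\cU$, so it is torsion free. Thus the point extends in $\M(\cY,\sigma)$. The same argument works with $\cY$ and $\cP$ exchanged. This proves \eqref{EqHull}.

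\emph{Step 3: the fibres.} Let $\M^\rho\subset\M(\cP,\sigma)$ be the open set of sheaves that are locally free at $o$ with fibre $\rho$. It is empty unless $\rho$ and $\sigma$ agree on the stabilizers of the two axes. Put $\mathsf F^\rho=h^{-1}(\O\otimes\rho)\subset\M(\cY,\rho)$. A sheaf $F\in\M^\rho$ is isomorphic to $\O\otimes\rho$ near $o$, and such isomorphisms exist Zariski locally in families. So gluing identifies $h^{-1}(\M^\rho)$ piecewise with $\M^\rho\times\mathsf F^\rho$.

The class $F-\O\otimes\rho$ is trivialized near $o$, and so defines a class in the topological $K$-theory of $\cY$. Gluing $F$ to a member of $\mathsf F^\rho$ adds this class to it. Hence $\int\ch_2$, the $d_j$, and the dimension $-\chi(E,E(-\ell_\infty))$ are additive under gluing, and the sector is that of the member of $\mathsf F^\rho$. By \eqref{EqHull} and Lemma~\ref{LemMot},
\begin{equation}\label{EqWG}
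\Z^{\mathrm{fr}}_{\fs,\sigma}=\sum_\rho\mathsf W_{\sigma\rho}(t,a)\,\mathsf G_{\fs,\rho}.
\end{equation}
Here $\mathsf W_{\sigma\rho}$ is the generating series of $\chi(\M^\rho\to\M(\cP,\sigma))$, and $\mathsf G_{\fs,\rho}$ is that of the ordinary $\chi_{-y}$-genera of $\mathsf F^\rho$. Both are graded by class, with the above weights and with the factor $y^{-\dim/2}$ of the ambient moduli space. The series $\mathsf G_{\fs,\rho}$ is well defined: by the extension argument of Step~2, each class that meets $\mathsf F^\rho$ contains a fixed point.

\emph{Step 4: conclusion.} On $\cP$ we have $-\int\ch_2(F)>0$ unless $F=\O\otimes\sigma$. So the matrix $\mathsf W$ and its limit are the identity modulo positive powers of $q$. As $\mathsf G$ does not depend on $a$, we can solve for it in the limit of \eqref{EqWG}. By \eqref{EqFr}, the vector $(\Z^\TT_{\fs,\sigma})_\fs$ is then a linear combination of the limits of the vectors $(\Z^\TT_{\fs,\rho})_\fs$. In family (c), the coefficients do not involve $u$.

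The limits do not depend on $t$, since they are combinations of genera of the projective varieties $\Hilb^n$. So they are the vectors $(\Z^\lm_{\fs,\rho})_\fs$. Choose a basis among these. By Cramer's rule, the coefficients of a vector in this basis are fixed linear combinations of finitely many of its entries. (In family (c), an entry is the coefficient of a monomial in $u$ in one sector.) We may therefore set $t=1$, divide by $\Lambda$, and specialize $a$.
\end{proof}

\section{Toric computations}
Let $S$ be a toric surface and $D\cong\PP^1$ an invariant curve. A word $\kappa$ orders the list $x_\br$: if position $i$ carries the $l$th occurrence of the letter $j$, put $x_i=x_{j,l}$. Write $\Phi_S=\sum_n\hat\chi(S^{[n]})q^n$. By \cite{GS}, blowing up a point divides $\Phi_S$ by $(q)_\infty$.

\begin{lemma}\label{LemLim}
We have
\begin{multline*}
\cZ^\lm(\cS,L)=\Phi_S^r\;q^{\frac1{2r}(\sum M_i)^2-\frac12\sum M_i^2}\;y^{\frac12\sum_{i<j}(K_S+D)(M_j-M_i)}\\
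\times\Gamma_\br^{-1}\prod_ix_i^{-M_iD}\prod_{i<j}\frac{\theta(yx_j/x_i)}{\theta(x_j/x_i)} .
\end{multline*}
For two disjoint rooted curves, replace $D$ by $D+D'$ in the first line, and take the second line once for each curve.
\end{lemma}
\begin{proof}
We treat one curve, as a second one contributes in the same way. Put $E_i=I_i\otimes L_i$ and $\langle E,F\rangle=\chi(F,E)-\chi(E,F)$. Since $\psi(0)=y^{1/2}$ and $\psi(\infty)=y^{-1/2}$, we have
\[\cZ^\lm=w(L)\sum_nq^n\,y^{\frac12\sum_{i<j}\langle E_i,E_j\rangle}\,\hat\chi(\Hilb^n).\]
By \eqref{EqEuler},
\begin{equation}\label{EqSkew}
\langle E_i,E_j\rangle=(K_S+D)(M_j-M_i)+d_{\kappa_j}(E_i)-d_{\kappa_i}(E_j)+\sgn(\kappa_i-\kappa_j).
\end{equation}
The two middle terms have the effect of replacing $z_k$, in the weight of $E_i$, by
\[z_k^{(i)}=z_k\,y^{\frac12\left(\#\{j<i\,:\,\kappa_j=k\}-\#\{j>i\,:\,\kappa_j=k\}\right)}.\]
Note that $z^{(i)}_{\kappa_i}=x_i$. The sum over $n$ is now a product of $r$ series of rank one.

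The rank one series for a letter $j$, divided by $\Phi_S$, involves only the two charts on $D$. It is independent of the torus parameters, so we may send the weight normal to $D$ to infinity. Consider a partition in one of these charts, with rows transverse to $D$. By the arm-leg formula, a row of length $m$ gives $\lfloor m/N\rfloor$ invariant tangent weights with positive normal exponent, $\lfloor(m-1)/N\rfloor$ with negative exponent, and one with exponent zero.

If $N$ divides $m$, the row contributes like a row of length $m/N$ on $S$, and it cancels in the quotient. Otherwise the limits of the non-zero exponents cancel each other. Then $k$ rows of length $m$ contribute $(z_j/z_{j-m})^k\psi(t_1)\cdots\psi(t_1^k)$, where $t_1$ is the weight of $T_D$. The two charts together give
\[\sum_k\hat\chi(\mathrm{Sym}^kD)\,(z_j/z_{j-m})^k=\prod_\pm(1-y^{\pm1/2}z_j/z_{j-m})^{-1}.\]
So the $i$th rank one series is
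\[\Phi_S\prod_{k\neq\kappa_i}\prod_\pm\big(q^{\one_{k>\kappa_i}}y^{\pm1/2}x_i/z_k^{(i)}\big)_\infty^{-1}.\]

Fix $i$ and $k$, and put $g_l=(q^{\one_{k>\kappa_i}}y^{(r_k+1)/2-l}x_i/z_k)_\infty$. If the letter $k$ occurs $b$ times before position $i$, the corresponding factor is
\[\frac1{g_bg_{b+1}}=\frac1{g_0g_{r_k+1}}\prod_{l=1}^b\frac{g_{l-1}}{g_l}\prod_{l=b+1}^{r_k}\frac{g_{l+1}}{g_l}.\]
Assign the $l$th ratio to the pair formed by $i$ and the position of the $l$th letter $k$. A pair of positions $i<j$ with different letters receives two ratios. Their product is
\[y^{-\frac12\sgn(\kappa_i-\kappa_j)}\,\theta(yx_j/x_i)/\theta(x_j/x_i),\]
and the power of $y$ cancels the last term of \eqref{EqSkew}. Over the pairs of positions that both carry the letter $k$, the product of the $\theta(yx_j/x_i)/\theta(x_j/x_i)$ is $\prod_{l\leq r_k}\theta(y^l)/\theta(y)$. These products and the factors $g_0g_{r_k+1}$ make up $\Gamma_\br$.
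\end{proof}

\section{The universal series $X_\kappa$ and $U_\kappa$}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
We use family (a), with $\sigma=\kappa$. Let $L$ be the tuple with $M_i=0$ on $\PP^1\times\PP^1$, and let $L^k$ be the tuple with $M_i=k_i\ee$ on $\hat S$. Passing from $L$ to $L^k$ replaces $\gamma^i$ by $\gamma^i+\epsilon_i\ee$, where $\epsilon_i=k_{i-1}-k_i+\alpha_i$. For general $a$, Proposition~\ref{PropUniv} gives
\begin{equation}\label{EqTk}
T_k\coloneqq\frac{\cZ(L^k)}{\cZ(L)}=\frac{X_\kappa^\epsilon}{B\,U_\kappa}\prod_{i\leq j}C_{ij}^{-\epsilon_i\epsilon_j}\prod_i(\psi_i/P_i)^{\epsilon_i(\epsilon_i-1)/2}.
\end{equation}
This is regular at the vertical point, and it vanishes there unless $\epsilon\in\{0,1\}^s$. The $k$ with $\sum k_i=\ell$ correspond bijectively to the $\epsilon\in\ZZ^s$ with $\sum i\epsilon_i\equiv\ell+m(\kappa)$. The sum of their $T_k$ at the vertical point is therefore $\Theta_{\ell+m(\kappa)}(X_\kappa)/U_\kappa$.

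In family (a) there is only one $\rho$. By Proposition~\ref{PropRigid} with $\Lambda=\cZ(L)$, the same sum can be computed in the limit. We have $(K_{\hat S}+\hat D)\ee=0$ and $\hat D\ee=1$, so by Lemma~\ref{LemLim} the limit is $\vartheta_\ell(x_\br)$. This proves the equations.

Next fix $0\leq\ell\leq s$. By the definition of $\cZ$, at the vertical point we have
\[T_k=q^{\frac12\sum k_i^2-\frac{\ell^2}{2r}}\prod_iz_{\kappa_i}^{-k_i}\prod_{i\neq j}\psi(y^{i-j})^{h_{ij}(h_{ij}-1)/2}\cdot(1+\dots),\]
where $h_{ij}=k_j-k_i+\one_{\kappa_j<\kappa_i}$. Up to a constant, the monomial has order $\sum_i(k_i^2/2-k_i\kappa_i/N)$ in $q$. This is minimal exactly when $k$ is the indicator of a set $I$ of $\ell$ positions with the largest possible letters. All these $k$ give the same monomial. Its coefficient is the product of $\psi(y^{i-j})$ over $i\in I$ and $j\notin I$ with $\kappa_i=\kappa_j$.

As $y\to\infty$, such a factor is asymptotic to $y^{1/2}$ if $i<j$, and is $O(y^{-1/2})$ if $i>j$. So one set $I_\ell$ dominates, namely the one that prefers earlier positions among equal letters. These sets form a chain $I_0\subset\dots\subset I_s$, so their vectors $\epsilon$ are affinely independent. Consequently the matrix with rows
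\[\sum_{\sum k_i=\ell}T_k\cdot(1,\epsilon_1,\dots,\epsilon_s),\]
each divided by its leading power of $q$, is invertible modulo positive powers of $q$. Up to scaling rows and columns, it is the Jacobian matrix of our equations in $U_\kappa$ and $X_\kappa$. So $J(X_\kappa)\neq0$, and uniqueness follows from Hensel's lemma.
\end{proof}

\section{The universal series $H_\kappa$}
We will identify $\sum_\kappa H_\kappa^{-1}$, with insertions, with a trace along a finite map. Given a type $\br$ and $m\in\ZZ/r$, write $\tau^m=(\vartheta_{\ell-m}(x_\br))_{\ell=0,\dots,s}$. Theorem~\ref{ThmB} says that $\Theta(X_\kappa)=U_\kappa\tau^{m(\kappa)}$.

\begin{lemma}\label{LemFinite}
The $\Theta_\ell$ define a finite flat map $\pi\colon(\PP^1)^s\to\PP^s$ of degree $s!$ over $\Bbbk$. For the full type, its fibre over $\tau^m$ consists of the $X_\kappa$ with $m(\kappa)\equiv m$.
\end{lemma}
\begin{proof}
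For the full type, adding $1$ modulo $r$ to every letter raises $m(\kappa)$ by $1$ modulo $r$. So there are $s!$ words with $m(\kappa)\equiv m$. Their $X_\kappa$ are distinct. As $J(X_\kappa)\neq0$, they are isolated solutions of the $s$ equations $\tau^m_0\Theta_\ell=\tau^m_\ell\Theta_0$. These equations are hyperplane sections of the Segre variety $(\PP^1)^s$, which has degree $s!$. By B\'ezout's inequality \cite[Example 8.4.2]{Fu} there are no other solutions. In particular the $\Theta_\ell$ have no common zero. The map is finite because $\pi^*\O(1)$ is ample, and flat because both varieties are smooth.
\end{proof}

Write $\O(n)$ for $\O(n,\dots,n)$. Then $J$ is the canonical section of the relative dualizing sheaf $\omega_\pi=\O(r-2)$. For a rational function $F(\xi)$ and a general vector $\tau$, put
\[\Tr_n(F)(\tau)=\sum_{\Theta(\xi)=\lambda\tau}\frac{F(\xi)}{\lambda^nJ(\xi)} .\]
This is the trace map $\pi_*\omega_\pi(n)\to\O_{\PP^s}(n)$, applied to a rational section.

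\begin{lemma}\label{LemDual}
Let $\delta\in\ZZ$, and let $F$ be defined over an extension of $\Bbbk$. Suppose that $\Tr_{n+\delta}(\xi^bF)$ is a polynomial in $\tau$ for all large $n$ and all $b\in\{0,\dots,n-2\}^s$. Then $F$ is a polynomial of degree at most $r+\delta$ in each variable.
\end{lemma}
\begin{proof}
The $\xi^b$ span $H^0(\O(n-2))$, which generates $\pi_*\O(n-2)$ for large $n$. By duality for $\pi$, the trace identifies $\pi_*\omega_\pi(\delta+2)$ with the sheaf of maps $\pi_*\O(n-2)\to\O_{\PP^s}(n+\delta)$. So $F$ is a regular section of $\omega_\pi(\delta+2)=\O(r+\delta)$.
\end{proof}

\begin{lemma}\label{LemTrace}
Let $m\in\ZZ$, $n\geq2$ and $b\in\{0,\dots,n-2\}^s$. There is a form $P$ of degree $n$ over $\Bbbk$ such that, for every $N$ and every type $\br$,
\[\Gamma_\br\sum_{m(\kappa)\equiv m}X_\kappa^b\,U_\kappa^{-n}H_\kappa^{-1}=P(\tau^m).\]
\end{lemma}
\begin{proof}
We use family (c). The tuples in $\Z_{\fs,\rho}$ have an arbitrary word of type $\br$, and $M_i=\rho_if+k_iD$. The degrees $M_iD=\rho_i-nk_i$ have a sum $d$, which is fixed by the sector. By Lemma~\ref{LemLim}, up to a factor depending only on $\rho$ and $d$, the series $\Gamma_\br\Z^\lm_{\fs,\rho}$ is the sum over all words of
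\begin{equation}\label{EqShuffle}
\prod_{i<j}\frac{\theta(yx_j/x_i)}{\theta(x_j/x_i)}\cdot\sum_kq^{\frac1{2n}\sum(\rho_i-nk_i)^2}\,y^{\sum_{i<j}(k_i-k_j)}\,x^{nk-\rho}.
\end{equation}
An ordering of $x_\br$ that does not come from a word has $yx_j=x_i$ for some $i<j$, and then \eqref{EqShuffle} vanishes. So the sum over words is the value at $x_\br$ of the symmetrization of \eqref{EqShuffle}, a function that does not depend on $\br$.

For the moment let $k$ run over all of $\ZZ^r$, and let the $x_i$ be independent. The substitution $x_i\mapsto qx_i$ then multiplies \eqref{EqShuffle} by $q^{-n/2}x_i^{-n}$, since the powers of $y$ from its two factors cancel. The poles along $x_i=x_j$ are simple, so they disappear in the symmetrization. By quasi-periodicity the symmetrization is holomorphic. Restrict its homogeneous part of degree $-d$ to $\prod x_i=1$. This is a symmetric theta function of level $n$, hence a form of degree $n$ in the $\vartheta_\ell$ (Appendix~\ref{App}).

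Now take $\sigma_s=0$ and $\sigma_{i-1}-\sigma_i=b_i$, and consider the sectors with $\sum k_i=m$. A term of $\Z_{\fs,\sigma}$ has $\gamma^i=b_if+l_iD$, where $l_i=k_{i-1}-k_i-\alpha_i$. Since $0\leq b_i\leq n-2$,
\[\chi(\gamma^i)-\chi(b_if)=l_i(b_i+1)-\tfrac n2\,l_i(l_i+1)<0\qquad\text{for }l_i\neq0 .\]
Let $\Lambda$ be the series $\cZ$ of the surface $\mathbb F_n$, without a root, for $M_i=\sigma_if$. By Proposition~\ref{PropUniv}, $\Z_{\fs,\sigma}/\Lambda$ is regular at the vertical point, and only the terms with $l=0$ survive there. There is one such term for each word with $m(\kappa)\equiv m$, and its value is $X_\kappa^bU_\kappa^{-n}H_\kappa^{-1}$. Proposition~\ref{PropRigid} completes the proof.
\end{proof}

\begin{lemma}\label{LemOmega}
If some letter occurs exactly twice in $\kappa$, then $\Omega(X_\kappa)=0$.
\end{lemma}
\begin{proof}
We use family (b), with $M_i=k_i\ee$ and the sectors $\sum k_i=\ell$ for $\ell=0,\dots,s$. A tuple $\rho$ consists of a word of type $\br$ and a word of type $(r-1,1)$, whose letter $1$ has some position $p$. We have $(K_{\hat S}+\hat D+\hat D')\ee=1$. By Lemma~\ref{LemLim}, $\Z^\lm_{\ell,\rho}$ is a multiple of $\vartheta_\ell(\tilde x)$, by a factor independent of $\ell$, where $\tilde x_i=x_ix'_iy^{s/2-i}$. For $i\neq p$ this reads
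\[\tilde x_i=x_iz_0'\,y^{\frac12\sgn(p-i)}.\]
Let $h$ be the repeated letter, in positions $i<j$. Then $x_i=z_hy^{-1/2}$ and $x_j=z_hy^{1/2}$. If $p>i$ then $\tilde x_i=z_hz'_0$, and otherwise $\tilde x_j=z_hz'_0$. By \eqref{EqTriple} we get
\[\sum_\ell\nu_\ell(z_hz'_0)\,\Z^\lm_{\ell,\rho}=0\qquad\text{for every }\rho .\]

Proposition~\ref{PropRigid} carries this relation to the vertical point. There we compute as in \eqref{EqTk}, using Remark~\ref{RemTwo} and the fact that the second word has $m=p$. After removing a factor independent of $\ell$, we find
\[\sum_\ell\nu_\ell(z_hz'_0)\,\Theta_{\ell+m(\kappa)+p}(X_\kappa Y_p)=0\qquad\text{for }p=0,\dots,s .\]
The coefficients are non-zero and independent of $p$. So the matrix that defines $\Omega(X_\kappa)$ is singular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
\emph{The full type.} Here $\tau^m$ is a generic point of $\PP^s$ over $\Bbbk$. By Lemma~\ref{LemFinite}, evaluation at the $X_\kappa$ with $m(\kappa)\equiv m$ gives all embeddings of $\Bbbk(\xi)$ over $\Bbbk(\PP^s)$. The functions $\xi^b/\Theta_0^n$ span this extension. By Lemma~\ref{LemTrace}, the functional $F\mapsto\Gamma_\br\sum_\kappa F(X_\kappa)/H_\kappa$ therefore takes values in $\Bbbk(\PP^s)$. So it is the field trace against an element $\Delta_m/J$ of $\Bbbk(\xi)$. Linear independence of the embeddings gives
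\begin{equation}\label{EqH}
\Gamma_\br/H_\kappa=\Delta_m(X_\kappa)/J(X_\kappa).
\end{equation}
By Lemmas \ref{LemTrace} and \ref{LemDual}, $\Delta_m$ is a polynomial of degree at most $r$ in each variable.

Tensoring $L$ with $\O(\cD)$ adds $1$ to all letters. It preserves $\gamma$, the $\E_{ij}$ and the $\chi(L_i,L_j)$, and it replaces $q_j$ by $q_{j+1}$. So the $\Bbbk$-automorphism $z_j\mapsto q^{-1/r}z_{j+1}$ sends $H_\kappa$ to $H_{\kappa+1}$. It also sends $X_\kappa$ to $X_{\kappa+1}$, as one checks on the monomials in \eqref{EqLead}. It fixes $\Gamma_\br$. Applying it to \eqref{EqH} shows that $\Delta_m$ and $\Delta_{m+1}$ agree at the generic point $X_{\kappa+1}$. Hence $\Delta_m=\Delta_0$ for all $m$.

\emph{Other types.} We now know that the form $P$ of Lemma~\ref{LemTrace} is $\Tr_n(\xi^b\Delta_0)$. By linearity, for every type and every $F\in H^0(\O(n-2))$,
\begin{equation}\label{EqAll}
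\Tr_n(F\Delta_0)(\tau^m)=\Gamma_\br\sum_{m(\kappa)\equiv m}F(X_\kappa)\,U_\kappa^{-n}H_\kappa^{-1}.
\end{equation}
Here $F$ may have coefficients in any extension field. The points $X_\kappa$ are distinct, and $\pi$ is \'etale at each of them. For large $n$, choose $F$ non-zero at one $X_\kappa$ and zero on the rest of the scheme-theoretic fibre. Then \eqref{EqAll} gives \eqref{EqH} for this word. In particular $\Delta_0(X_\kappa)\neq0$.

\emph{The polynomial $\Delta_0$.} The polynomial $\Omega$ has degree at most $r$ in each variable. Apply \eqref{EqAll} to the type $(2,1,\dots,1)$, with $F=\xi^b\Omega$ and with $n+r$ in place of $n$. By Lemma~\ref{LemOmega}, the form $\Tr_{n+r}(\xi^b\Omega\Delta_0)$ vanishes at $\tau^m$, for all $m$ and all choices of $z_0$. By Appendix~\ref{App} it is divisible by $R$. The quotient is
\[\Tr_{n-r}\big(\xi^b\,\Omega\Delta_0/R(\Theta)\big).\]
Lemma~\ref{LemDual} with $\delta=-r$ now shows that $\Omega\Delta_0/R(\Theta)$ does not depend on $\xi$.

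We have $\Theta_\ell(0)=B^{-1}\one_{\ell=0}$, so $\Omega(0)=1$. Thus $\Omega$ is the unique multiple of $R(\Theta)/\Delta_0$ with constant term $1$. It follows that $\Omega$ is defined over $\Bbbk$, and that $\Delta$ is a non-zero multiple of $\Delta_0$. Dividing \eqref{EqH} by its case $N=1$, $z_0=1$ gives the formula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorWeyl}]
The formula of Theorem~\ref{ThmA} involves neither the polarization nor the weights. For the full type, group its words by the residue $m$ of $m(\kappa)$. By Theorem~\ref{ThmC} and Lemma~\ref{LemFinite}, each group contributes $\Gamma_\br^{g-1}$ times a $\Bbbk$-multiple of
\[\sum_{\Theta(\xi)=\lambda\tau^m}\lambda^{D^2}\big(J(\xi)/\Delta(\xi)\big)^{g-1}\prod_i\xi_i^{\gamma^iD}.\]
This is a rational function of $\tau^m$, homogeneous of degree $-D^2$.
\end{proof}

\appendix
\section{Theta functions}\label{App}
Let $\mathcal E$ be the Tate curve with parameter $q$, and let $\mathcal A\subset\mathcal E^r$ be the abelian variety $\prod x_i=1$. A theta function of level $n$ is a holomorphic function on the torus $\prod x_i=1$ such that
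\[F(q^kx)=q^{-\frac n2\sum k_i^2}x^{-nk}F(x)\qquad\text{for }k\in\ZZ^r\text{ with }\textstyle\sum k_i=0 .\]
The $\vartheta_\ell$ have level one. Jacobi's triple product gives
\begin{equation}\label{EqTriple}
\prod_i(\zeta/x_i)_\infty(qx_i/\zeta)_\infty=\sum_{\ell\in\ZZ/r}\nu_\ell(\zeta)\,\vartheta_\ell(x),\qquad\nu_\ell(\zeta)=\sum_{k\equiv\ell}(-\zeta)^kq^{\frac{k^2}{2r}-\frac k2}.
\end{equation}
So $\vartheta\colon\mathcal A\to\PP^s$ sends $x$ to the divisor $\sum_i(x_i)$ in a complete linear system of degree $r$ on $\mathcal E$. It is therefore the quotient map by the symmetric group. Hence the symmetric theta functions of level $n$ are exactly the forms of degree $n$ in the $\vartheta_\ell$.

From $\theta(qu)=-q^{-1/2}u^{-1}\theta(u)$ we see that $\prod_{i\neq j}\theta(yx_i/x_j)$ has level $2r$. This defines $R$. The divisor of this product on $\mathcal A$ is reduced, so $R$ is square free. The hypersurface $R=0$ is the image of the divisor $x_1=yx_0$ in $\mathcal A$.

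Take $\br=(2,1,\dots,1)$. For $r\geq3$ that divisor is irreducible, and $x_\br$ is a generic point of it. For $r=2$ the hypersurface consists of the four points $\tau^m$ with $z_0=\pm1$ and $m=0,1$. In both cases, a form that vanishes at all these points $\tau^m$ is divisible by $R$.

\end{document}
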